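\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ov}{Ov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cre}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\stackrel{\mathbb{P}}{\to}}

\theoremstyle{plain}
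\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal spectral overlaps in Gaussian multi-index models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian multi-index models, matrix-valued spectral methods, eigenvector overlaps, weak recovery, unbounded preprocessing}

\begin{abstract}
A matrix-valued spectral method estimates the latent $r$-dimensional subspace of a Gaussian multi-index model from the eigenvectors of
\[
D_n=\frac1n\sum_{i=1}^n T(y_i)\otimes x_ix_i^\top .
\]
In the regime $n/d\to\alpha$, Krzakala, Mergny and Piccolo found the smallest $\alpha$ at which the top eigenvalue can leave the bulk, for bounded $T$ and channels whose conditional second moment $C(y)$ is uniformly positive definite. We determine how much of the subspace these methods can recover, for every $\alpha$, every channel and every measurable $T$. The answer is one $r\times r$ overlap matrix $R(\alpha)$, given by a concave fixed-point equation. It bounds, in the Loewner order, the overlap of bounded combinations of eigenvectors taken anywhere in the spectrum away from zero. When $C(y)$ is invertible, the bound is attained by the untruncated map $I-C(y)^{-1}$ at the eigenvalue $1/\alpha$, which need not be the largest. For an arbitrary channel it is approached by explicit bounded maps. In particular, the optimal spectral threshold holds with no hypothesis on the channel, and the optimal single-index overlap of Luo, Alghamdi and Lu extends to all multi-index models.
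\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Gaussian multi-index model, a response $y_i$ depends on a covariate $x_i\sim\mathcal N(0,I_d)$ through $r$ unknown linear features $W_*^\top x_i$. A standard way to look for these features is to weight the sample covariance by a function of the responses and diagonalize it. Defilippis et al.~\cite{DDMKL} obtained matrix weights $T(y)=I-C(y)^{-1}$ by linearizing approximate message passing (AMP), where $C(y)$ is the second moment of the features given the response. They conjectured that these weights reach the AMP weak-recovery threshold $\alpha_{\rm c}$ of~\cite{Troiani} when $n/d\to\alpha$.

Krzakala, Mergny and Piccolo~\cite{KMP} developed the random matrix theory of such operators. Their optimality theorem~\cite[Theorem 1.10]{KMP} assumes $C(y)\succeq cI$ for some $c>0$. It states that no bounded preprocessing has an outlier above the bulk when $\alpha<\alpha_{\rm c}$, and that a restriction of $I-C(y)^{-1}$ has one when $\alpha>\alpha_{\rm c}$.

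This leaves three questions. The first is how accurate a spectral estimator can be above the threshold, and in which directions: \cite{KMP} shows only that the overlap of the leading eigenvector stays positive. The second is whether an eigenvector other than an upper outlier can be informative below the threshold. The third concerns the hypothesis on $C(y)$. It fails for noiseless phase retrieval, and it fails for the ratio of two features, which is the noncommutative example of~\cite{DDMKL}.

\medskip

We answer these questions with a single matrix $R(\alpha)$. It is an upper bound for the overlap of all spectral methods, in all directions at once, and one method reaches it. Neither statement restricts the channel, and the upper bound allows unbounded preprocessing maps. Only eigenvalues tending to zero are left out, and some exclusion of this kind is necessary (Remark~\ref{rmk:scope}).

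The main difficulty is that eigenvectors inside the bulk are not described by an outlier equation. We bypass that equation. We add a small amount of artificial side information and split the signal into the part that weighted covariance matrices can generate from it and a residual. The first part is bounded by an induction. The residual is spread over the spectrum like pure noise, so no single eigenvector sees it. A second difficulty is that the optimal weights can be nonintegrable or undefined. We treat the former case by a truncation estimate for the resolvent, and the latter by a regularization that keeps the eigenvector explicit.

\subsection{Notation}
We write $\Sym_p$ for the real symmetric $p\times p$ matrices, $\preceq$ for the Loewner order and $\lambda_1$ for the largest eigenvalue. The norm $\|\cdot\|$ is the Hilbert norm of a vector or the operator norm of a matrix, and $\|\cdot\|_{\rm F}$ is the Frobenius norm. An event holds \emph{with high probability} if its probability tends to one. For $S\succeq0$ we set
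\[
\varphi(S)\coloneqq S(I+S)^{-1}.
\]
This map is increasing in the Loewner order.

\subsection{Model}
Let $W_*\in\R^{d\times r}$ have orthonormal columns. The samples $(x_i,y_i)\in\R^d\times\R^q$, $1\le i\le n$, are independent, with
\[
x_i\sim\mathcal N(0,I_d),\qquad y_i\mid x_i\sim P_*(\,\cdot\mid W_*^\top x_i).
\]
The following is our only standing assumption.

\begin{hyp}
As $n,d\to\infty$, we have $n/d\to\alpha\in(0,\infty)$, and the channel $P_*$ is fixed.
\end{hyp}

For $s\sim\mathcal N(0,I_r)$ and $y\sim P_*(\,\cdot\mid s)$, put
\[
C=C(y)\coloneqq\E[ss^\top\mid y],\qquad B=B(y)\coloneqq C(y)-I_r .
\]
Then $C\succeq0$, $\E B=0$, and all moments of $B$ are finite by Jensen's inequality.

\begin{defn}
A \emph{preprocessing map} is a measurable map $T\colon\R^q\to\Sym_p$ that does not depend on $n$. Its \emph{spectral matrix} is the self-adjoint operator on $(\R^{d\times p},\|\cdot\|_{\rm F})$ given by
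\[
D_n[T]V\coloneqq\frac1n\sum_{i=1}^n x_ix_i^\top V\,T(y_i).
\]
\end{defn}

After vectorization this is the matrix $D_n$ of the abstract. Its eigenvectors are $d\times p$ matrices, whose columns estimate the signal. The \emph{overlap matrix} of an estimator $\widehat W$ of full column rank is
\[
\Ov(\widehat W)\coloneqq W_*^\top\widehat W(\widehat W^\top\widehat W)^{-1}\widehat W^\top W_*\in\Sym_r .
\]
For a unit vector $u$, the number $u^\top\Ov(\widehat W)u$ is the squared cosine of the angle between $W_*u$ and the column space of $\widehat W$.

\subsection{Main results}
For $S\succeq0$ in $\Sym_r$, define
\begin{equation}\label{eq:F}
F(S)\coloneqq\alpha\,\E\bigl[B\,S^{1/2}(I+S^{1/2}CS^{1/2})^{-1}S^{1/2}B\bigr].
\end{equation}
For $S\succ0$ this equals $\alpha\,\E[B(S^{-1}+C)^{-1}B]$. The map $F$ is increasing and concave (Lemma~\ref{lem:F}). Hence the iterates
\begin{equation}\label{eq:iter}
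S_\eps^{(0)}=0,\qquad S_\eps^{(k+1)}=\eps I+F(S_\eps^{(k)})
\end{equation}
increase with $k$ and with $\eps>0$. We define the \emph{optimal overlap matrix} by the monotone limits
\begin{equation}\label{eq:R}
R(\alpha)\coloneqq\lim_{\eps\downarrow0}R^\eps(\alpha),\qquad R^\eps(\alpha)\coloneqq\lim_{k\to\infty}\varphi(S_\eps^{(k)}).
\end{equation}

To describe its range, write $\R^r$ as an orthogonal sum of minimal nonzero subspaces $\cE_j$ that are almost surely invariant under $B(y)$. Let $\rho_j$ be the spectral radius of $\cA[H]\coloneqq\E[BHB]$ on the symmetric matrices supported on $\cE_j$. Set
\[
\cE(\alpha)\coloneqq\bigoplus_{j:\,\alpha\rho_j>1}\cE_j,\qquad
\alpha_{\rm c}\coloneqq\|\E[B\otimes B]\|^{-1}\in(0,\infty].
\]
When $\E[s\mid y]=0$, this $\alpha_{\rm c}$ is the AMP threshold of~\cite{Troiani}. Let the columns of $U$ be an orthonormal basis of $\cE(\alpha)$. Put $\bar C=U^\top CU$ and $\bar B=U^\top BU$, and define $\bar F$ by~\eqref{eq:F} with $\bar B,\bar C$ in place of $B,C$. We call $\kappa$ \emph{admissible} if $\kappa>0$, or if $\kappa=0$ and $\bar C$ is almost surely invertible.

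\begin{prop}\label{prop:fixed}
The range of $R(\alpha)$ is $\cE(\alpha)$, which is nonzero if and only if $\alpha>\alpha_{\rm c}$. In that case, for every admissible $\kappa$, the equation
\begin{equation}\label{eq:fixed}
S=\bar F(S)\bigl(I+\kappa\bar F(S)\bigr)^{-1},\qquad S\succeq0,
\end{equation}
has a largest solution $S_\kappa$, and $S_\kappa\succ0$. With $R_\kappa\coloneqq\varphi(S_\kappa)$, we have $UR_\kappa U^\top\uparrow R(\alpha)$ as $\kappa\downarrow0$. If $\kappa=0$ is admissible, then $UR_0U^\top=R(\alpha)$.
\end{prop}

Our first theorem is the upper bound. For $\delta\ge0$, let $\mathscr F_n(T,\delta)\subset\R^d$ be the convex hull of $0$ and all vectors $Va$, where $\|a\|\le1$ and $V$ is a unit eigenvector of $D_n[T]$ whose eigenvalue satisfies $|\lambda|\ge\delta$.

\begin{thm}\label{thm:upper}
For every preprocessing map $T$ and every $\delta>0$,
\[
\sup_{v\in\mathscr F_n(T,\delta)}\ \sup_{\|u\|\le1}\Bigl(\langle W_*u,v\rangle-\sqrt{u^\top R(\alpha)u}\;\|v\|\Bigr)\pto0 .
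\]
One may take $\delta=0$ if $T$ is bounded and the limiting spectral distribution of $D_n[T]$ has no atom at zero.
\end{thm}

Suppose that $\widehat W$ has a fixed number of columns, each in a fixed multiple of $\mathscr F_n(T,\delta)$, and that its least singular value is bounded below. Every unit vector in its column space then lies in a fixed multiple of $\mathscr F_n(T,\delta)$. The theorem therefore gives
\[
\Ov(\widehat W)\preceq R(\alpha)+o_{\PP}(1)I .
\]
The eigenvectors and the coefficients may be chosen with knowledge of $W_*$. Eigenvectors of several spectral matrices may also be combined, by taking $T$ block diagonal.

We next give the maps that reach this bound. Equation~\eqref{eq:fixed} implies $\kappa S_\kappa\prec I$.

\begin{defn}\label{def:T}
Let $\alpha>\alpha_{\rm c}$, $p=\dim\cE(\alpha)$, and let $\kappa$ be admissible. Set $\Theta_\kappa\coloneqq(I-\kappa S_\kappa)^{1/2}$ and
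\[
T_\kappa(y)\coloneqq\Theta_\kappa\,\bar B(y)\bigl(I+(I-\kappa R_\kappa)\bar B(y)\bigr)^{-1}\Theta_\kappa .
\]
\end{defn}

For $\kappa>0$ this map is symmetric and bounded, by~\eqref{eq:q} below. For $\kappa=0$ it is $T_0=I-\bar C^{-1}$, which may be nonintegrable.

\begin{thm}\label{thm:attain}
In the setting of Definition~\ref{def:T}, there are $\gamma\in(0,\frac1{2\alpha})$ and $c>0$ with the following properties. Let $\cV_n$ be the span of the eigenvectors of $D_n[T_\kappa]$ with eigenvalue larger than $1/\alpha-\gamma$.
\begin{enumerate}
\item With high probability, $1\le\dim\cV_n\le pr$, and $\|W_*^\top V\|_{\rm F}\ge c\|V\|_{\rm F}$ for all $V\in\cV_n$.
\item There are $V_n\in\cV_n$, in the span of eigenvectors with eigenvalues $1/\alpha+o(1)$, such that $\widehat W_n=V_n\Theta_\kappa$ satisfies
\[
W_*^\top\widehat W_n\pto UR_\kappa,\qquad \widehat W_n^\top\widehat W_n\pto G_\kappa ,
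\]
where $G_\kappa$ is deterministic and $R_\kappa^2\preceq G_\kappa\preceq R_\kappa$. If $\kappa=0$, then $G_0=R_0$ and $\Ov(\widehat W_n)\pto R(\alpha)$.
\end{enumerate}
\end{thm}

If $C$ is almost surely invertible, then $D_n[T_0]$ is a direct summand of $D_n[I_r-C^{-1}]$. Thus the single map $I_r-C^{-1}$ is optimal for all $\alpha$ and in all directions.

Several eigenvalues may converge to $1/\alpha$, so Theorem~\ref{thm:attain} does not yet say how to select $V_n$. This can be done from the data.

\begin{thm}\label{thm:estimator}
Let $\alpha>\alpha_{\rm c}$. For admissible $\kappa$, let $\widehat W^{\kappa}\in\R^{d\times p}$ be the estimator of Subsection~\ref{sub:select}. It combines at most $pr$ leading eigenvectors of the spectral matrix of $T_\kappa$, with coefficients fitted on $\lfloor\sqrt n\rfloor$ held-out samples. For every $\eta>0$ and all sufficiently small $\kappa>0$,
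\[
\PP\bigl(\|\Ov(\widehat W^{\kappa})-R(\alpha)\|\le\eta\bigr)\to1 .
\]
If $\kappa=0$ is admissible, then $\Ov(\widehat W^{0})\pto R(\alpha)$.
\end{thm}

Proposition~\ref{prop:fixed} and Theorems~\ref{thm:upper} and~\ref{thm:attain} contain the following unconditional form of the threshold theorem.

\begin{cor}
For every channel, the following hold.
\begin{enumerate}
\item If $\alpha\le\alpha_{\rm c}$, then for every preprocessing map and every $\delta>0$ we have $\|W_*^\top V\|_{\rm F}\pto0$, uniformly over the unit eigenvectors $V$ with $|\lambda|\ge\delta$.
\item If $\alpha>\alpha_{\rm c}$, then every leading eigenvector of $D_n[T_\kappa]$ achieves weak recovery, for every admissible $\kappa$.
\item The optimal overlap is positive in every direction if and only if $\alpha\min_j\rho_j>1$.
\end{enumerate}
\end{cor}

\begin{rmk}[Examples]\label{rmk:examples}
(a) In noiseless phase retrieval, $r=1$ and $C(y)=y=s^2$. For $\alpha>1/2$, the leading eigenvalue for $T(y)=1-1/y$ tends to $1/\alpha$. The squared correlation of its eigenvector with the signal tends to $S/(1+S)$, where $\alpha\,\E[(s^2-1)^2/(1+Ss^2)]=1$. This is the supremum found in~\cite[Theorem 1]{LAL}, where it is shown not to be attained by the bounded maps considered there.

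(b) For $y=s_1/s_2$, the matrix $C(y)$ is always singular, and $R(\alpha)=\min\{1,(\alpha-1)_+\}I_2$. Matrix weights thus give almost exact recovery from $\alpha=2$ on. That is the point at which scalar weights first become informative~\cite{KZM}.

(c) There is a channel with $R(\alpha)\succ0$ for large $\alpha$ in which a leading outlier eigenvector misses one feature, whatever bounded map is used. Eigenvectors beyond the first are therefore needed.

Claims (b) and (c) are proved in Appendix~\ref{app:examples}.
\end{rmk}

\begin{rmk}[Scope]\label{rmk:scope}
The eigenvalue zero must be excluded in general. If $T$ has a zero row and column, the kernel of $D_n[T]$ contains matrices having any prescribed signal direction as a column. When the bulk has an atom at zero, we make no claim about nonzero eigenvalues that tend to zero. When $\bar C$ is singular with positive probability, we show that $R(\alpha)$ is the supremum, but not that one fixed map attains it. Finally, the upper bound concerns spectral methods, and nonlinear iterations can exceed it.
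\end{rmk}

\subsection{Related work}

\textbf{Single-index spectral methods.}
The limiting overlap for bounded scalar weights is due to Lu and Li~\cite{LuLi} and Mondelli and Montanari~\cite{MM}, and the latter paper found the optimal threshold. Luo, Alghamdi and Lu~\cite{LAL} then maximized the overlap of the leading eigenvector at each $\alpha$. For $r=1$ our $R(\alpha)$ is their curve. In that case our contribution is the treatment of unbounded maps and of the other eigenvectors. The family $T_\kappa$ plays the role of the scalar regularizations in~\cite{MM,LAL}.

\textbf{Multi-index spectral methods.}
Zhang, Mondelli and Venkataramanan~\cite{ZMV} optimized scalar weights for mixtures of single-index models. Kova\v{c}evi\'c, Zhang and Mondelli~\cite{KZM} computed overlaps and the best threshold for bounded scalar weights in general multi-index models. For matrix weights, overlaps were predicted from state evolution in~\cite{DDMKL}. The closest rigorous work is~\cite{KMP}, whose bulk and edge theorems we use. The reduction to invariant subspaces by Perron--Frobenius theory, the outlier at $1/\alpha$, and the case $\kappa=0$ of the identities in Lemma~\ref{lem:ident} all appear in~\cite[Section 7]{KMP}, for the strongest component and under $C\succeq cI$. For a multi-view spiked Wigner model, Yang, Sen and Lu~\cite{YSL} proved overlap formulas at a pinned outlier that have the same form as Theorem~\ref{thm:attain}(2).

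\textbf{First-order methods.}
Proposition~\ref{prop:krylov} is a version, for linear iterations, of the lower bounds for first-order methods in~\cite{CMW,MW}. Vanishing side information is the device used in~\cite{Troiani} to define the AMP threshold. Approximating an eigenvector by a linear AMP iteration that is initialized with knowledge of the signal is an idea of~\cite{MV,ZJVM}.

\textbf{Random matrix context.}
Our limiting operators are built on the Fock-space realization of free Poisson variables~\cite{NS}. A related realization is used in~\cite{KMP} to bound the edge. A variational formula for that edge was also obtained by Montanari and Saeed~\cite{MS}.

\subsection{Overview}
Section~\ref{sec:outline} states the intermediate results. Section~\ref{sec:fixed} analyzes the fixed-point equation, and Section~\ref{sec:approx} proves two approximation results. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, and Theorems~\ref{thm:attain} and~\ref{thm:estimator} in Section~\ref{sec:opt}.

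\section{Outline of proofs}\label{sec:outline}

\subsection{Bulk spectrum}
The main proofs use the following two results of~\cite{KMP}.

\begin{prop}[{\cite[Theorem 1.3 and Propositions 2.1, 2.3, 3.2, B.1]{KMP}}]\label{prop:KMP}
Let $T$ be bounded and not almost surely zero.
\begin{enumerate}
\item The empirical spectral distribution of $D_n[T]$ converges weakly, almost surely, to a compactly supported law $\mu_T$. For $\Im z>0$ its Stieltjes transform is $p^{-1}\Tr M(z)$, where $\Im M(z)\succ0$ and
\begin{equation}\label{eq:MDE}
M(z)^{-1}=-zI+\E\bigl[T(I+\alpha^{-1}M(z)T)^{-1}\bigr],
\end{equation}
with a bounded integrand.
\item The largest eigenvalue of the compression of $D_n[T]$ to $\{V:W_*^\top V=0\}$ converges in probability to the upper edge $\lambda_+(T)$ of $\mu_T$. Moreover,
\[
\lambda_+(T)=\inf_L\lambda_1(\cG_T(L)),\qquad \cG_T(L)\coloneqq\alpha^{-1}L^{-1}+\E\bigl[T(I-LT)^{-1}\bigr],
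\]
where the infimum is over $L\succ0$ such that $L^{-1}-T\succeq cI$ almost surely for some $c>0$.
\end{enumerate}
\end{prop}

From~\eqref{eq:MDE} we deduce a density bound that does not depend on $T$.

\begin{prop}\label{prop:density}
For $T$ as above, $\mu_T$ has a density on $\R\setminus\{0\}$, bounded by $(1+\sqrt\alpha)/(\pi|x|)$.
\end{prop}

\subsection{Unbounded preprocessing}
Let $T^K(y)$ be obtained from $T(y)$ by clipping its eigenvalues to $[-K,K]$. The difference $D_n[T]-D_n[T^K]$ can be large in norm, but the resolvents are close.

\begin{prop}\label{prop:trunc}
For every preprocessing map $T$ there are constants $c_0,K_0$ such that, with high probability,
\[
\bigl\|(D_n[T]-\mathrm i)^{-1}-(D_n[T^K]-\mathrm i)^{-1}\bigr\|\le c_0/K\qquad\text{for all }K\ge K_0 .
\]
\end{prop}

Accordingly, we compare eigenvalues in the chordal metric
\[
\varrho(x,\lambda)\coloneqq\bigl|(x-\mathrm i)^{-1}-(\lambda-\mathrm i)^{-1}\bigr|=\frac{|x-\lambda|}{\sqrt{(1+x^2)(1+\lambda^2)}} .
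\]

\subsection{Limiting operators}
Fix $Z_*\in\R^{d\times r}$ such that $[W_*,Z_*]$ has orthonormal columns. The columns of $Z_*$ serve as pure noise directions. We describe the joint action of all spectral matrices on these $2r$ vectors.

Let $\pi$ be the law of $y$, let $\cH_0=\R^r\oplus\R^r$, and set
\[
\cH\coloneqq\bigoplus_{k\ge0}L^2(\pi^{\otimes k};\cH_0)=\cH_0\oplus L^2(\pi;\cH).
\]
We write $h=(h_0,h_+)$ in the second decomposition. Let $\sW,\sZ\colon\R^r\to\cH$ be the inclusions of the two summands of $\cH_0$. Define
\[
\Lambda(y)\coloneqq I+\sW(C(y)^{1/2}-I)\sW^*,\qquad (\sX h)(y)\coloneqq\Lambda(y)h+\alpha^{-1/2}h_+(y).
\]
Since $\Lambda^2=I+\sW B\sW^*$ has mean $I$, the operator $\sX\colon\cH\to L^2(\pi;\cH)$ is bounded. For a bounded measurable scalar function $t$, put
\[
\sD[t]\coloneqq\sX^*t\,\sX,\qquad \cre[t]h\coloneqq\bigl(\sW\,\E[tB]\,\sW^*h,\ \alpha^{-1/2}t\Lambda h\bigr).
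\]
The adjoint is $\sX^*f=\E[\Lambda f]+\alpha^{-1/2}(0,f)$, so
\begin{equation}\label{eq:adjoint}
\sX^*(t\Lambda h)=(\E t+\cre[t])h .
\end{equation}
We have $\sX e=\Lambda e$ for $e\in\cH_0$, and $\sX\cre[t']h=\Lambda\cre[t']h+\alpha^{-1}t'\Lambda h$. Hence
\begin{equation}\label{eq:relations}
\sD[t]e=(\E t+\cre[t])e,\qquad
\sD[t]\cre[t']=(\E t+\cre[t])\cre[t']+\alpha^{-1}\bigl(\E[tt']+\cre[tt']\bigr).
\end{equation}
By induction on the length, the vectors $\sD[t_1]\cdots\sD[t_k]e$ and the vectors $\cre[t_1]\cdots\cre[t_k]e$, $k\ge0$, have the same span for each $e\in\cH_0$. We call finite sums of such vectors \emph{polynomial}.

\begin{prop}\label{prop:moments}
For $e\in\cH_0$, write $e_n=[W_*,Z_*]e$. For $e,e'\in\cH_0$ and bounded scalar functions $t_1,\dots,t_k$,
\[
\langle e_n,D_n[t_1]\cdots D_n[t_k]e_n'\rangle\pto\langle e,\sD[t_1]\cdots\sD[t_k]e'\rangle .
\]
\end{prop}

We view $\sV\in\cH^p$ as a map $\R^p\to\cH$. For a bounded matrix-valued $T$ we set $\sD[T]\sV=\sX^*((\sX\sV)T)$. Its $l$-th column is $\sum_j\sD[T_{jl}]\sV_j$, and $\cre[T]\sV$ is defined by the same column rule. If $\sV$ has polynomial columns, we fix a representation of them and replace $\sD[t],e$ by $D_n[t],e_n$. This gives its \emph{counterpart} $V_n\in\R^{d\times p}$. By Proposition~\ref{prop:moments}, inner products between columns of counterparts converge. For bounded $T$ the norm $\|D_n[T]\|$ is bounded with high probability, so polynomial approximation gives
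\begin{equation}\label{eq:transfer}
\|g(D_n[T])V_n\|_{\rm F}\pto\|g(\sD[T])\sV\|_{\rm F}
\end{equation}
for continuous $g$. By the Arzel\`a--Ascoli theorem, the convergence is uniform over any uniformly bounded and equicontinuous family of functions $g$.

\subsection{Upper bound and optimal eigenvector}
Let $\cM_\eps\subset\cH$ be the smallest closed subspace that contains the range of $\sqrt\eps\,\sW+\sZ$ and is invariant under all $\sD[t]$. Let $\sP_\eps$ be the orthogonal projection onto it. This subspace contains whatever spectral matrices can produce from a very noisy copy of the signal.

\begin{prop}\label{prop:krylov}
For every $\eps>0$, we have $\sW^*\sP_\eps\sW\preceq R^\eps(\alpha)$.
\end{prop}

The rest of the signal is a projection of pure noise, because
\begin{equation}\label{eq:residual}
(I-\sP_\eps)\sW=-\eps^{-1/2}(I-\sP_\eps)\sZ .
\end{equation}
By Proposition~\ref{prop:density}, it has little mass in any short spectral window away from zero. This yields Theorem~\ref{thm:upper}.

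For Theorem~\ref{thm:attain}, a solution of~\eqref{eq:fixed} gives an explicit vector in $\cH^p$ with eigenvalue $1/\alpha$. It also gives a test matrix in Proposition~\ref{prop:KMP}(2), which places the noise spectrum strictly below $1/\alpha$.

\section{The fixed-point equation}\label{sec:fixed}

For $S,C\succeq0$, write $\Pi_C(S)=S^{1/2}(I+S^{1/2}CS^{1/2})^{-1}S^{1/2}$. Thus $F(S)=\alpha\,\E[B\,\Pi_C(S)B]$ and $\varphi=\Pi_I$.

\begin{lem}\label{lem:F}
\begin{enumerate}
\item The map $\Pi_C$ is increasing and concave, and $0\preceq\Pi_C(S)\preceq S$. If $u^\top\Pi_C(S)u=u^\top Su$, then $CSu=0$.
\item If $(u^\top a)^2\le\nu^2\,u^\top Su$ for all $u$, then $(u^\top a)^2\le(\nu^2+a^\top Ca)\,u^\top\Pi_C(S)u$ for all $u$.
\item The map $F$ is continuous, increasing and concave, $F(S)\preceq\alpha\cA[S]$, and $F(tH)/t\to\alpha\cA[H]$ as $t\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
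Minimizing a quadratic form and using the Woodbury identity gives
\[
u^\top\Pi_C(S)u=\min_{z}\bigl\{(u-C^{1/2}z)^\top S(u-C^{1/2}z)+\|z\|^2\bigr\}.
\]
This is a minimum of increasing affine functions of $S$, and $z=0$ is a minimizer only if $C^{1/2}Su=0$. This proves (1). For (2), write $u^\top a=(u-C^{1/2}z)^\top a+z^\top C^{1/2}a$, apply the Cauchy--Schwarz inequality, and minimize over $z$. Part (3) follows from (1) and dominated convergence.
\end{proof}

\begin{lem}\label{lem:perron}
For each $j$ there is $H_j\succeq0$ with range $\cE_j$ such that $\cA[H_j]=\rho_jH_j$. Moreover, $\max_j\rho_j=1/\alpha_{\rm c}$.
\end{lem}

\begin{proof}
The map $\cA$ preserves the positive semidefinite cone on $\cE_j$. The Perron--Frobenius theorem gives a nonzero eigenmatrix $H_j\succeq0$ for $\rho_j$. If $v\in\cE_j\cap\ker H_j$, then $\E\|H_j^{1/2}Bv\|^2=v^\top\cA[H_j]v=0$. So $\cE_j\cap\ker H_j$ is invariant, and it is zero by minimality.

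Let $\rho=\max_j\rho_j$ and $H=\sum_jH_j\succ0$. The symmetric matrix $\E[B\otimes B]$ represents $\cA$ on $\R^{r\times r}$, so its norm is at least $\rho$. Suppose that $\|H^{-1/2}XH^{-1/2}\|\le1$. Then
\[
|u^\top\cA[X]v|\le\E\bigl[\|H^{1/2}Bu\|\,\|H^{1/2}Bv\|\bigr]\le\rho\,\|H^{1/2}u\|\,\|H^{1/2}v\|,
\]
that is, $\|H^{-1/2}\cA[X]H^{-1/2}\|\le\rho$. The spectral radius of $\cA$ on $\R^{r\times r}$ is therefore at most $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
By Lemma~\ref{lem:perron}, $\cE(\alpha)\ne0$ exactly when $\alpha>\alpha_{\rm c}$. The iterates~\eqref{eq:iter} are block diagonal with respect to $\cE(\alpha)\oplus\cE(\alpha)^\perp$. We treat the two blocks separately, omitting $U$ and the bars.

\emph{Step 1: The block $\cE(\alpha)^\perp$.} Let $H=\sum_{\alpha\rho_j\le1}H_j$ and $t>0$. Then $F(tH)\preceq t\alpha\cA[H]\preceq tH$. Suppose that $v^\top F(tH)v=t\,v^\top Hv$. Lemma~\ref{lem:F}(1) gives $CHBv=0$ almost surely, and so
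\[
v^\top Hv=\alpha\,v^\top\cA[H]v=\alpha\,\E[v^\top CHBv]-\alpha\,v^\top H\,\E[B]v=0 .
\]
Hence $F(tH)\prec tH$ on this block. For small $\eps$ we get $\eps I+F(tH)\preceq tH$, so all iterates are at most $tH$. As $t$ is arbitrary, $R(\alpha)$ vanishes on this block.

\emph{Step 2: Solutions on $\cE(\alpha)$.} Let $H=\sum_{\alpha\rho_j>1}H_j$ and $F_\kappa=F(I+\kappa F)^{-1}$. Since $\alpha\cA[H]\succ H$, Lemma~\ref{lem:F}(3) gives, for each $\kappa\ge0$,
\begin{equation}\label{eq:strict}
F_\kappa(tH)\succ tH\qquad\text{for small }t>0 .
\end{equation}
For $\kappa>0$, the map $F_\kappa$ is continuous, increasing and bounded by $\kappa^{-1}I$. Its iterates from $\kappa^{-1}I$ decrease to a fixed point $S_\kappa$, which dominates every $S$ with $S\preceq F_\kappa(S)$. Thus $S_\kappa$ is the largest solution. It is positive definite by~\eqref{eq:strict}, and it increases as $\kappa\downarrow0$. Let $R'=\lim_{\kappa\downarrow0}\varphi(S_\kappa)\succ0$.

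\emph{Step 3: $R'=R(\alpha)$.} Let $S\succeq0$ be nonzero with $S\preceq F(S)$. If $S_\eps^{(k)}\succeq\lambda S$ with $\lambda\in[0,1]$, concavity gives
\[
S_\eps^{(k+1)}\succeq\eps I+\lambda S\succeq(\lambda+\eps/\|S\|)S .
\]
So $S_\eps^{(k)}\succeq S$ for large $k$, and $\varphi(S)\preceq R(\alpha)$. Taking $S=S_\kappa$ gives $R'\preceq R(\alpha)$.

Conversely, \eqref{eq:strict} provides $S_\circ\succ0$ and $c>0$ with $F(S_\circ)\succeq S_\circ+cI$. Fix $\lambda\in(0,1)$ and $\eps<\lambda c$, and put $S=(1-\lambda)S_\eps^{(k)}+\lambda S_\circ$. Since $F(S_\eps^{(k)})\succeq S_\eps^{(k)}-\eps I$, concavity gives $F(S)\succeq S+(\lambda c-\eps)I\succ S$. Hence $S\preceq F_\kappa(S)$ for small $\kappa$, and
\[
R'\succeq\varphi(S)\succeq(1-\lambda)\varphi(S_\eps^{(k)}).
\]
Letting $k\to\infty$, $\eps\downarrow0$ and $\lambda\downarrow0$ gives $R'\succeq R(\alpha)$.

\emph{Step 4: The case $\kappa=0$.} If $C$ is almost surely invertible on this block, then $F(tI)/t=\alpha\,\E[B^2(I+tC)^{-1}]\to0$ as $t\to\infty$. For large $t$ we have $I+F(tI)\preceq tI$, so the iterates with $\eps\le1$ are at most $tI$. By Step 3 the matrices $S_\kappa$ are bounded as well. Their limit $S_0$ solves $S_0=F(S_0)$, and $\varphi(S_0)=R(\alpha)$. It is the largest solution by the first part of Step 3.
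\end{proof}

\section{Proofs of the approximation results}\label{sec:approx}

Let $X$ be the $n\times d$ matrix with rows $x_i^\top/\sqrt n$.

\subsection{Truncation}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
Choose $K_0$ with $\alpha\,\PP(\|T\|>K_0)<1/4$, and let $\mathcal I=\{i:\|T(y_i)\|>K_0\}$. With high probability $|\mathcal I|\le d/4$. The Gaussian matrix $X(I-W_*W_*^\top)$ is independent of $\mathcal I$. The standard bounds on the extreme singular values of Gaussian matrices~\cite{DS} therefore give $b=b(\alpha)$ such that, with high probability,
\[
\|X\|\le b,\qquad \|v\|\le b\,\|X_{\mathcal I}^\top v\|\quad\text{for all }v\in\mathbb C^{\mathcal I}.
\]
Here the subscript selects rows. We work on this event.

Let $T'$ be $T$ or $T^K$, and let $\mathbf T'$ multiply the $i$-th row of an $n\times p$ matrix by $T'(y_i)$. Then $D_n[T']=X^\top\mathbf T'X$. Given $\|V\|_{\rm F}\le1$, set $Y=\mathbf T'X(D_n[T']\pm\mathrm i)^{-1}V$. We have $\|X^\top Y\|_{\rm F}\le1$ and $\|Y_{\mathcal I^c}\|_{\rm F}\le K_0b$. It follows that
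\[
\|Y_{\mathcal I}\|_{\rm F}\le b\,\|X_{\mathcal I}^\top Y_{\mathcal I}\|_{\rm F}\le b(1+K_0b^2).
\]
Thus $\|\mathbf T'X(D_n[T']\pm\mathrm i)^{-1}\|\le c_1$, with $c_1$ independent of $K$.

Let $\phi(\lambda)=1/\lambda-\operatorname{sgn}(\lambda)/K$ for $|\lambda|>K$, and $\phi(\lambda)=0$ otherwise. Then $|\phi|\le1/K$ and $T^K-T=T\phi(T)T^K$. By the resolvent identity, the difference to be estimated equals
\[
\bigl[\mathbf TX(D_n[T]+\mathrm i)^{-1}\bigr]^*\,\phi(\mathbf T)\,\bigl[\mathbf T^KX(D_n[T^K]-\mathrm i)^{-1}\bigr].
\]
Its norm is at most $c_1^2/K$.
\end{proof}

\subsection{Convergence of moments}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
\emph{Step 1: Reduction to finitely many labels.} Both sides are multilinear in the $t_j$. Also $\|D_n[t]\|\le\|X\|^2\|t\|_\infty$ and $\|\sD[t]\|\le\|\sX\|^2\|t\|_\infty$. So we may assume that each $t_j$ is the indicator $1_a$ of a cell $a$ of a finite partition of $\R^q$, and that each cell has probability $\pi_a>0$. Let $C_a=\E[C\mid y\in a]$.

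Expand $\sD[t_1]\cdots\sD[t_k]e'$ by~\eqref{eq:relations}. For $l\ge1$, the $\cH_0$-component of $\cre[t_1']\cdots\cre[t_l']e'$ is $\sW\,\E[t_1'B]\cdots\E[t_l'B]\,\sW^*e'$. Hence the claimed limit depends on the channel only through the $\pi_a$ and $C_a$. We may therefore replace $y$ by its cell.

Then $\cH$ is the tensor product of $\cH_0$ with the full Fock space over the cells, whose annihilation operators are $\ell_a^*h=\sqrt{\pi_a}\,h_+(a)$. With $\Lambda_a=I+\sW(C_a^{1/2}-I)\sW^*$ we have $\ell_a^*\Lambda_a=\ell_a^*$, and so
\begin{equation}\label{eq:fock}
\sD[1_a]=\Lambda_a\mathsf Y_a\Lambda_a,\qquad
\mathsf Y_a=(\sqrt{\pi_a}+\alpha^{-1/2}\ell_a)(\sqrt{\pi_a}+\alpha^{-1/2}\ell_a^*).
\end{equation}
By~\cite[Proposition 13.5]{NS}, the $\mathsf Y_a$ are free in the vacuum state $\tau$, and the $m$-th free cumulant of $\mathsf Y_a$ is $\pi_a\alpha^{1-m}$. For every polynomial $f$ we have $\langle e,f(\mathsf Y)e'\rangle=\tau(f(\mathsf Y))\langle e,e'\rangle$.

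\emph{Step 2: Reduction to Wishart matrices.} Condition on all $s_i=W_*^\top x_i$ and $y_i$. Let $n_a$ be the number of samples in cell $a$, and let $\Sigma_a\in\R^{n_a\times r}$ have rows $s_i^\top$ for these samples. Then $n_a/n\pto\pi_a$ and $\Sigma_a^\top\Sigma_a/n_a\pto C_a$. The covariates in cell $a$ have the law of $\Sigma_aW_*^\top+\Gamma_a(I-W_*W_*^\top)$, where the $\Gamma_a$ are independent standard Gaussian $n_a\times d$ matrices.

The second summand is invariant in law under left multiplication by orthogonal matrices, and it is independent of $\Gamma_aW_*$. So the joint law of the $D_n[1_a]$ is unchanged if we replace $\Sigma_a$ by $\Gamma_aW_*N_a$, where
\[
N_a=(W_*^\top\Gamma_a^\top\Gamma_aW_*)^{-1/2}(\Sigma_a^\top\Sigma_a)^{1/2}\pto C_a^{1/2},
\]
since the two matrices have the same Gram matrix. We may thus assume that
\begin{equation}\label{eq:wishart}
D_n[1_a]=\Lambda_{a,n}^\top Y_a\Lambda_{a,n},\qquad Y_a=\Gamma_a^\top\Gamma_a/n,\qquad \Lambda_{a,n}=I+W_*(N_a-I)W_*^\top .
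\end{equation}

\emph{Step 3: Passage to the limit.} By the Marchenko--Pastur theorem, $Y_a$ converges in moments to $\mathsf Y_a$. The $Y_a$ are independent and orthogonally invariant, hence asymptotically free~\cite{CS}. Their joint orthogonal invariance and bounded norms then give
\[
\langle e_n,f(Y)e_n'\rangle=d^{-1}\Tr f(Y)\,\langle e,e'\rangle+o_{\PP}(1)\pto\langle e,f(\mathsf Y)e'\rangle .
\]
Now expand each $\Lambda_a$ in~\eqref{eq:fock} and each $\Lambda_{a,n}$ in~\eqref{eq:wishart} as the identity plus a term of finite rank. Both sides of the proposition become the same polynomial in matrix elements of the above form and in the entries of $C_a^{1/2}$, respectively $N_a$. This proves the claim.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{Regularity of the bulk}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Write $M=M(z)$ and $Q=T(I+\alpha^{-1}MT)^{-1}$. Then $\Im Q=-\alpha^{-1}Q^*(\Im M)Q$, and~\eqref{eq:MDE} gives $(\E Q)M=I+zM$. Taking imaginary parts in~\eqref{eq:MDE} and using Jensen's inequality,
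\[
\Im M=M^*\bigl((\Im z)I+\alpha^{-1}\E[Q^*(\Im M)Q]\bigr)M\succeq\alpha^{-1}(I+zM)^*(\Im M)(I+zM).
\]
Since $\Im M\succ0$, testing on an eigenvector shows that each eigenvalue of $I+zM$ has modulus at most $\sqrt\alpha$. Hence $|p^{-1}\Tr M(z)|\le(1+\sqrt\alpha)/|z|$. Stieltjes inversion completes the proof.
\end{proof}

\begin{lem}\label{lem:window}
Let $T$ be a preprocessing map that is not almost surely zero, and let $\delta>0$. Then
\[
\omega(\eta)\coloneqq\sup_{K>0}\ \sup_{|\lambda|\ge\delta}\mu_{T^K}\{x:\varrho(x,\lambda)\le\eta\}\to0\qquad\text{as }\eta\downarrow0 .
\]
\end{lem}

\begin{proof}
Fix $K_1>0$ and $b>1+\alpha^{-1/2}$, and put $m=b^2K_1$. The samples with $\|T(y_i)\|\le K_1$ contribute to $D_n[T^K]$ an operator of norm at most $m$, with high probability. Each other sample contributes rank at most $p$. Hence $\mu_{T^K}(|x|>m)\le\alpha\,\PP(\|T\|>K_1)$ for all $K$.

For small $\eta$, the ball $\{\varrho(\cdot,\lambda)\le\eta\}$ avoids $[-\delta/2,\delta/2]$. It meets $[-m,m]$ in a set of diameter at most $2\eta(1+m^2)$. Proposition~\ref{prop:density} gives $\limsup_{\eta\downarrow0}\omega(\eta)\le\alpha\,\PP(\|T\|>K_1)$. Let $K_1\to\infty$.
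\end{proof}

\subsection{The part of the signal generated by side information}

\begin{proof}[Proof of Proposition~\ref{prop:krylov}]
For $h\in\cH$, put $a(h)=\sW^*h$ and $\nu(h)^2=\|h\|^2-\|a(h)\|^2$. Let $\cM^{(k)}$ be the span of the vectors $\cre[t_1]\cdots\cre[t_l](\sqrt\eps\,\sW+\sZ)v$ with $l<k$. By~\eqref{eq:relations}, the union of these spaces is dense in $\cM_\eps$. We show by induction that
\begin{equation}\label{eq:induction}
(u^\top a(h))^2\le\nu(h)^2\;u^\top S_\eps^{(k)}u\qquad\text{for }h\in\cM^{(k)},\ u\in\R^r .
\end{equation}
This is trivial for $\cM^{(0)}=\{0\}$.

An element of $\cM^{(k+1)}$ has the form $h=(\sqrt\eps\,\sW+\sZ)v+\sum_j\cre[t_j]h_j$ with $h_j\in\cM^{(k)}$. Put $g=g(y)=\sum_jt_j(y)h_j\in\cM^{(k)}$ and $\sigma^2=\nu(g)^2+a(g)^\top Ca(g)=\|\Lambda g\|^2$. The definition of $\cre$ gives
\[
a(h)=\sqrt\eps\,v+\E[Ba(g)],\qquad \nu(h)^2=\|v\|^2+\alpha^{-1}\E\sigma^2 .
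\]
By the induction hypothesis and Lemma~\ref{lem:F}(2), for each $y$,
\[
(u^\top Ba(g))^2\le\sigma^2\;u^\top B\,\Pi_C(S_\eps^{(k)})Bu .
\]
The Cauchy--Schwarz inequality now yields
\[
(u^\top a(h))^2\le\bigl(\|v\|^2+\alpha^{-1}\E\sigma^2\bigr)\bigl(\eps\|u\|^2+u^\top F(S_\eps^{(k)})u\bigr),
\]
which is~\eqref{eq:induction} for $k+1$.

Apply Lemma~\ref{lem:F}(2) with $C=I$ to~\eqref{eq:induction}. By density, $\langle\sW u,h\rangle^2\le\|h\|^2\,u^\top R^\eps(\alpha)u$ for all $h\in\cM_\eps$. Take $h=\sP_\eps\sW u$.
\end{proof}

\subsection{The residual}

\begin{lem}\label{lem:residual}
Let $T$ be bounded and not almost surely zero, and let $g$ be bounded and continuous. For $u\in\R^r$ and $a\in\R^p$ of norm at most one,
\[
\bigl\|g(\sD[T])\bigl((I-\sP_\eps)\sW ua^\top\bigr)\bigr\|_{\rm F}^2\le\frac p\eps\int g^2\,\mathrm d\mu_T .
\]
\end{lem}

\begin{proof}
We may assume that $u$ and $a$ are unit vectors. The subspace $\cM_\eps$ is invariant under the self-adjoint operators $\sD[t]$. So $\sP_\eps$, acting on each column, commutes with $\sD[T]$. By~\eqref{eq:residual}, the left-hand side is at most $\eps^{-1}\|g(\sD[T])(\sZ ua^\top)\|_{\rm F}^2$.

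Complete $a$ to an orthonormal basis $(a_j)$ of $\R^p$. The law of $D_n[T]$ is invariant under the rotations of $\R^d$ that fix $W_*$. Therefore
\[
\E\sum_j\|g(D_n[T])(Z_*ua_j^\top)\|_{\rm F}^2=\frac{\E\Tr g^2(D_n[T])+O(1)}{d-r}\to p\int g^2\,\mathrm d\mu_T .
\]
By~\eqref{eq:transfer} and bounded convergence, the same expectation tends to $\sum_j\|g(\sD[T])(\sZ ua_j^\top)\|_{\rm F}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $T$ is not almost surely zero. Fix $\eps>0$, $\eta\in(0,1/2)$ and $K\ge\max\{K_0,c_0/\eta^2\}$, with the constants of Proposition~\ref{prop:trunc}. The functions $g_\lambda(x)=(1-\varrho(x,\lambda)/\eta)_+$ are uniformly bounded and equicontinuous.

Choose $\mathsf A\in\cH^r$ with polynomial columns such that $\|\mathsf A-\sP_\eps\sW\|\le\eta$. Let $A_n$ be its counterpart, and put $N=(W_*-A_n)ua^\top$. We apply Proposition~\ref{prop:krylov}, Lemma~\ref{lem:residual} and~\eqref{eq:transfer}. With high probability, uniformly over $\|u\|\le1$, $\|a\|\le1$ and $|\lambda|\ge\delta$,
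\[
\|A_nu\|\le\sqrt{u^\top R^\eps(\alpha)u}+2\eta,\qquad \|N\|_{\rm F}\le2,\qquad
\|g_\lambda(D_n[T^K])N\|_{\rm F}\le\sqrt{p\,\omega(\eta)/\eps}+2\eta .
\]

Let $V$ be a unit eigenvector of $D_n[T]$ with eigenvalue $\lambda$, where $|\lambda|\ge\delta$. Proposition~\ref{prop:trunc} gives $\|\varrho(D_n[T^K],\lambda)V\|_{\rm F}\le c_0/K\le\eta^2$. Since $0\le1-g_\lambda\le\varrho(\cdot,\lambda)/\eta$, we get $\|V-g_\lambda(D_n[T^K])V\|_{\rm F}\le\eta$. Consequently,
\[
|\langle(W_*-A_n)u,Va\rangle|=|\langle N,V\rangle|\le\sqrt{p\,\omega(\eta)/\eps}+4\eta .
\]
This bound passes from the vectors $Va$ to their convex hull. So for all $v\in\mathscr F_n(T,\delta)$,
\[
\langle W_*u,v\rangle\le\sqrt{u^\top R^\eps(\alpha)u}\;\|v\|+\sqrt{p\,\omega(\eta)/\eps}+6\eta .
\]
Let $\eta\downarrow0$, using Lemma~\ref{lem:window}, and then let $\eps\downarrow0$.

If $T$ is bounded, we may take $T^K=T$. If moreover $\mu_T(\{0\})=0$, then $\mu_T$ has no atoms by Proposition~\ref{prop:density}. Thus $\sup_{\lambda\in\R}\mu_T\{\varrho(\cdot,\lambda)\le\eta\}\to0$, and the same argument applies with $\delta=0$.
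\end{proof}

\section{Optimality of the preprocessing map}\label{sec:opt}

Throughout this section $\alpha>\alpha_{\rm c}$ and $\kappa$ is admissible. In the first three subsections we write $S,R,\Theta$ for $S_\kappa,R_\kappa,\Theta_\kappa$.

\subsection{Identities at the fixed point}
For $0\prec N\prec I$, define
\begin{equation}\label{eq:q}
\mathsf q(N)\coloneqq\bar B(I+N\bar B)^{-1}=N^{-1}-N^{-1}(N^{-1}-I+\bar C)^{-1}N^{-1}.
\end{equation}
This matrix is symmetric and satisfies $\mathsf q(N)\preceq N^{-1}$. It is bounded uniformly in $y$, locally uniformly in $N$. When $\bar C$ is invertible, we also allow $N=I$, for which boundedness may fail. Set
\[
J\coloneqq I-\kappa R,\qquad L\coloneqq J-R=\Theta^2(I+S)^{-1},\qquad \Phi\coloneqq\bar F(S)=S\Theta^{-2}.
\]
The last equality is~\eqref{eq:fixed}. These matrices are positive definite functions of $S$, and
\begin{equation}\label{eq:commuting}
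\Phi L=R,\qquad L^{-1}-\Phi=\Theta^{-2}.
\end{equation}
Let $T^\circ=\mathsf q(J)$ and $Q=\mathsf q(R)$. Then $T_\kappa=\Theta T^\circ\Theta$, and $Q$ is bounded even when $\kappa=0$. For $0\prec L'\prec J$ we have $I-L'T^\circ=(I+(J-L')\bar B)(I+J\bar B)^{-1}$. Hence
\begin{equation}\label{eq:shift}
T^\circ(I-L'T^\circ)^{-1}=\mathsf q(J-L'),\qquad\text{and in particular}\qquad (I+QL)T^\circ=Q .
\end{equation}
Finally, define
\[
\Sigma\coloneqq R-R^2\succ0,\qquad \cK[H]\coloneqq\alpha L\,\E[QHQ]L,\qquad \Delta\coloneqq\alpha L\,\E[QR\bar CRQ]L .
\]

\begin{lem}\label{lem:ident}
We have $\alpha\,\E[\bar BRQ]=-\alpha\,\E Q=\Phi$ and $\Delta+\cK[\Sigma]=\Sigma-\kappa R^2$. Moreover $\Delta\succ0$, and so $\cK[\Sigma]\prec\Sigma$.
\end{lem}

\begin{proof}
Since $R^{-1}+\bar B=S^{-1}+\bar C$, we have $\bar BRQ=\bar B(S^{-1}+\bar C)^{-1}\bar B$, whose mean is $\Phi/\alpha$. Taking the mean in $(I+\bar BR)Q=\bar B$ gives $\E Q=-\Phi/\alpha$. Next, $R\bar CR+\Sigma=R(I+\bar BR)$, so
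\[
\Delta+\cK[\Sigma]=\alpha L\,\E[QR\bar B]L=L\Phi L=RL=\Sigma-\kappa R^2 .
\]
Suppose that $v^\top L^{-1}\Delta L^{-1}v=0$. Then $\bar CRQv=0$ almost surely, and $\Phi v=\alpha\,\E[\bar BRQ]v=-\alpha R\,\E[Q]v=R\Phi v$. As $(I-R)\Phi$ is invertible, $v=0$.
\end{proof}

\subsection{The spectral gap}

\begin{lem}\label{lem:gap}
There is a bounded preprocessing map $\widetilde T\succeq T_\kappa$ with $\lambda_+(\widetilde T)<1/\alpha$.
\end{lem}

\begin{proof}
For small $\tau\ge0$, let $L_\tau=L+\tau\Sigma\prec J$. Then $L_\tau^{-1}-T^\circ\succeq L_\tau^{-1}-J^{-1}\succ0$. By~\eqref{eq:shift},
\[
\cG_{T^\circ}(L_\tau)=\alpha^{-1}L_\tau^{-1}+\E\,\mathsf q(R-\tau\Sigma).
\]
At $\tau=0$ this equals $\alpha^{-1}(L^{-1}-\Phi)=\alpha^{-1}\Theta^{-2}$. Its derivative there is
\[
-\alpha^{-1}L^{-1}\Sigma L^{-1}+\E[Q\Sigma Q]=-\alpha^{-1}L^{-1}(\Sigma-\cK[\Sigma])L^{-1}\prec0 .
\]
Fix a small $\tau>0$. Then
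\[
\cG_{T_\kappa}(\Theta^{-1}L_\tau\Theta^{-1})=\Theta\,\cG_{T^\circ}(L_\tau)\,\Theta\prec\alpha^{-1}I .
\]
If $\kappa>0$, take $\widetilde T=T_\kappa$ and apply Proposition~\ref{prop:KMP}(2).

If $\kappa=0$, then $\Theta=J=I$, and $T_0\preceq T_0^K\preceq I$ for $K\ge1$. The matrices
\[
T_0^K(I-L_\tau T_0^K)^{-1}=L_\tau^{-1}(L_\tau^{-1}-T_0^K)^{-1}L_\tau^{-1}-L_\tau^{-1}
\]
are bounded uniformly in $K$ and $y$. So $\cG_{T_0^K}(L_\tau)\to\cG_{T_0}(L_\tau)$ as $K\to\infty$, and we take $\widetilde T=T_0^K$ with $K$ large.
\end{proof}

\subsection{The eigenvector at \texorpdfstring{$1/\alpha$}{1/alpha}}

\begin{lem}\label{lem:vector}
There is $\sV\in\cH^p$, a limit of elements with polynomial columns, with the following properties. We have $\sW^*\sV=UR$, and $G_\kappa\coloneqq\sV^*\sV$ satisfies $R^2\preceq G_\kappa\preceq R$, with $G_\kappa=R$ if $\kappa=0$. Moreover,
\[
\bigl\|(\sD[T_\kappa^K]-\alpha^{-1})(\sV\Theta^{-1})\bigr\|_{\rm F}\to0\qquad\text{as }K\to\infty .
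\]
\end{lem}

\begin{proof}
Set $\sV^0=\sW UR$ and
\[
\sV^{k+1}=\cre[\alpha QL]\sV^k=\bigl(\alpha\,\sW\,\E[B\,\sW^*\sV^kQ]L,\ \alpha^{1/2}\Lambda\sV^kQL\bigr).
\]
Since $BU=U\bar B$, Lemma~\ref{lem:ident} and~\eqref{eq:commuting} give $\alpha\,\E[BURQ]L=U\Phi L=UR$. So every $\sV^k$ has $\cH_0$-component $\sW UR$. The increments $\mathsf N^k=\sV^k-\sV^{k-1}$ therefore satisfy
\[
\mathsf N^1=(0,\alpha^{1/2}\sW C^{1/2}URQL),\qquad \mathsf N^{k+1}=(0,\alpha^{1/2}\mathsf N^kQL).
\]
The columns of $\mathsf N^k$ lie in $L^2(\pi^{\otimes k};\cH_0)$, and their Gram matrix is $\cK^{k-1}[\Delta]$. By Lemma~\ref{lem:ident},
\[
\sum_{k<m}\cK^k[\Delta]\preceq\Sigma-\cK^m[\Sigma],
\]
with equality if $\kappa=0$. Also $\cK^m[\Sigma]\to0$, because $\cK[\Sigma]\preceq\vartheta\Sigma$ for some $\vartheta<1$. Hence $\sV^k$ converges to some $\sV$, and $\sV^*\sV=R^2+\sum_k\cK^k[\Delta]$ has the stated properties.

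The limit satisfies $\sV=\cre[\alpha QL]\sV$. Thus $\cre[Q]\sV=\alpha^{-1}\sV L^{-1}$ and $\sX\sV=\Lambda\sV(I+QL)$. By~\eqref{eq:shift}, $(\sX\sV)T^\circ=\Lambda\sV Q$. Equations~\eqref{eq:adjoint} and~\eqref{eq:commuting} give
\[
\sX^*(\Lambda\sV Q)=\sV\,\E Q+\cre[Q]\sV=\alpha^{-1}\sV(L^{-1}-\Phi)=\alpha^{-1}\sV\Theta^{-2}.
\]
For $\kappa>0$ this says that $\sD[T_\kappa](\sV\Theta^{-1})=\alpha^{-1}\sV\Theta^{-1}$, and $T_\kappa^K=T_\kappa$ for large $K$.

For $\kappa=0$, write $T_0^K=T_0\,\psi_K(T_0)$ with $\psi_K(\lambda)=\min\{1,K/|\lambda|\}$. Then $(\sX\sV)T_0^K=\Lambda\sV Q\,\psi_K(T_0)$. This tends to $\Lambda\sV Q$ in $L^2(\pi)$ by dominated convergence. Apply $\sX^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Take $\widetilde T$ from Lemma~\ref{lem:gap}. Choose $\gamma\in(0,\frac1{2\alpha})$ with $\theta\coloneqq1/\alpha-2\gamma>\lambda_+(\widetilde T)$. By Proposition~\ref{prop:KMP}(2), with high probability the quadratic form of $D_n[\widetilde T]-\theta$ is nonpositive on $\{V:W_*^\top V=0\}$. This subspace has codimension $pr$, and $D_n[T_\kappa]\preceq D_n[\widetilde T]$. Hence $\dim\cV_n\le pr$. Comparing a unit vector $V\in\cV_n$ with its projection onto that subspace gives
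\[
\gamma\le\langle V,(D_n[\widetilde T]-\theta)V\rangle\le2\,\|D_n[\widetilde T]-\theta\|\,\|W_*^\top V\|_{\rm F}.
\]
The operator norm is bounded with high probability. This proves (1), except for $\cV_n\ne0$, which follows from (2).

Fix $\eta\in(0,1)$. By Lemma~\ref{lem:vector}, we can choose first $K\ge\max\{K_0,c_0/\eta\}$ and then $\sV'$ with polynomial columns such that
\[
\|\sV'-\sV\Theta^{-1}\|_{\rm F}<\eta,\qquad \|(\sD[T_\kappa^K]-\alpha^{-1})\sV'\|_{\rm F}<\eta .
\]
With high probability its counterpart satisfies $\|(D_n[T_\kappa^K]-\alpha^{-1})V_n'\|_{\rm F}\le\eta$. Proposition~\ref{prop:trunc} then gives $\|\varrho(D_n[T_\kappa],1/\alpha)V_n'\|_{\rm F}\le c_2\eta$, with $c_2$ independent of $\eta$.

Let $V_n$ be the projection of $V_n'$ onto the eigenvectors of $D_n[T_\kappa]$ with $\varrho(\lambda,1/\alpha)\le\sqrt\eta$. Then $\|V_n-V_n'\|_{\rm F}\le c_2\sqrt\eta$. By Proposition~\ref{prop:moments}, with high probability $W_*^\top V_n\Theta$ and $\Theta V_n^\top V_n\Theta$ are within $O(\sqrt\eta)$ of $UR$ and $G_\kappa$. Letting $\eta$ tend to zero slowly with $n$ proves (2).
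\end{proof}

\subsection{Selecting the estimator from the data}\label{sub:select}
Put $\bar R=U^\top R(\alpha)U\succ0$. Hold out the first $n_0=\lfloor\sqrt n\rfloor$ samples, and form the spectral matrix of $T_\kappa$ from the others. This does not change $\alpha$. Let $\cV_n'$ be the span of those of its $pr$ leading eigenvectors whose eigenvalues are at least $1/(2\alpha)$. A \emph{candidate} is a matrix $\widehat W=V\Theta_\kappa$ with $V\in\cV_n'$ and $\|\widehat W\|_{\rm F}^2\le p+1$. We let $\widehat W^\kappa$ be a candidate that minimizes, up to $o(1)$, the loss
\[
\|\widehat W^\top\widehat W-\bar R\|+\Bigl\|\frac1{n_0}\sum_{i\le n_0}\bar B(y_i)\otimes\widehat W^\top(x_ix_i^\top-I)\widehat W-\E[\bar B\otimes\bar R\bar B\bar R]\Bigr\| .
\]
The minimization is over a bounded set of dimension at most $pr$, so it can be carried out on a grid.

\begin{proof}[Proof of Theorem~\ref{thm:estimator}]
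To a candidate associate $A=W_*^\top\widehat W$ and $G=\widehat W^\top\widehat W$. The columns of all candidates lie in a subspace of dimension at most $p^2r$ that is independent of the held-out samples. Also $\E[xx^\top-I\mid y]=W_*BW_*^\top$. By Chebyshev's inequality, the loss is, uniformly over candidates, within $o_{\PP}(1)$ of
\[
\mathcal L(A,G)=\|G-\bar R\|+\bigl\|\E[\bar B\otimes(A^\top BA-\bar R\bar B\bar R)]\bigr\| .
\]
By Theorem~\ref{thm:upper}, the pairs $(A,G)$ of all candidates are within $o_{\PP}(1)$ of the compact set
\[
\mathscr C=\bigl\{(A,G):G\succeq0,\ \Tr G\le p+1,\ (u^\top Aa)^2\le(u^\top R(\alpha)u)(a^\top Ga)\text{ for all }u,a\bigr\}.
\]

With high probability, the matrix $\widehat W_n$ of Theorem~\ref{thm:attain} is a candidate. Its limit $(UR_\kappa,G_\kappa)$ thus belongs to $\mathscr C$, which gives $R_\kappa\bar R^{-1}R_\kappa\preceq G_\kappa\preceq R_\kappa$. Since $R_\kappa\to\bar R$, the value $\mathcal L(UR_\kappa,G_\kappa)$ tends to zero as $\kappa\downarrow0$, and it vanishes if $\kappa=0$. The value of $\mathcal L$ at $\widehat W^\kappa$ is at most this number plus $o_{\PP}(1)$. We have $\Ov(\widehat W)=AG^{-1}A^\top$. By compactness, it remains to show that $AG^{-1}A^\top=R(\alpha)$ at every zero of $\mathcal L$ in $\mathscr C$.

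At such a zero $G=\bar R$, and so $A=U\bar R^{1/2}O\bar R^{1/2}$ with $\|O\|\le1$. Put $\widetilde B=\bar R^{1/2}\bar B\bar R^{1/2}$. The entries of $O^\top\widetilde BO-\widetilde B$ are linear combinations of the entries of $\bar B$, and they are orthogonal in $L^2(\pi)$ to all these entries. Hence they vanish, and $\widetilde B=(O^\top)^k\widetilde BO^k$ almost surely for all $k$.

Suppose that $Ov=\zeta v$ with $v\ne0$ complex and $|\zeta|<1$. Letting $k\to\infty$ gives $\bar B\bar R^{1/2}v=0$ almost surely. This is impossible, since Lemma~\ref{lem:perron} provides $H$ with $\E[\bar BH\bar B]\succ0$. Hence $|\det O|=1$. A contraction with this property is orthogonal. Therefore $AG^{-1}A^\top=U\bar R^{1/2}OO^\top\bar R^{1/2}U^\top=R(\alpha)$.
\end{proof}

\appendix
\section{Two examples}\label{app:examples}

\subsection{The ratio model}
Let $y=s_1/s_2$. The response determines the line through $s$, and $\|s\|$ is independent of that line. So $C=2vv^\top$ with $v$ uniform on the unit circle, and $B^2=I$. This gives
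\[
F(tI)=\alpha t\,\E(I+tC)^{-1}=\alpha t\,\frac{1+t}{1+2t}\,I .
\]
The iterates~\eqref{eq:iter} are multiples of $I$. For $\alpha\ge2$ they diverge, so $R(\alpha)=I$. For $\alpha<2$, their limit tends as $\eps\downarrow0$ to the largest fixed point $t=(\alpha-1)_+/(2-\alpha)$, so $R(\alpha)=(\alpha-1)_+I$. By~\cite{KZM}, the optimal threshold for bounded scalar weights is $(\max_{\|u\|=1}\E(u^\top Bu)^2)^{-1}$. Here $u^\top Bu$ is the cosine of a uniform angle, and that threshold equals $2$.

\subsection{A feature missed by the leading eigenvector}
Let $r=2$, $y\in\{\pm1\}$, $f(x)=e^{-1/2}-\cos x$, and
\[
P_*(y\mid s)=\tfrac12+\tfrac y6\bigl(\tfrac12f(s_1)+f(s_2)\bigr).
\]
Then $B=\frac{y}{3\sqrt e}\operatorname{diag}(\frac12,1)$, and $R(\alpha)\succ0$ for $\alpha>36e$.

Let $T$ be bounded, and suppose that $\lambda_1(D_n[T])\pto\theta>\lambda_+(T)$. Let $H_n(x)$ be the Schur complement of $D_n[T]-x$ on the $pr$ signal coordinates. By~\cite[Theorem 1.4 and Proposition 2.5]{KMP}, $H_n(x)$ converges in probability, uniformly near $\theta$, to
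\[
H(x)=\E[Q_x\otimes C]-xI=\E[Q_x\otimes B]+M(x)^{-1}\otimes I,
\]
and $H(\theta)\preceq0$. Here $M(x)\prec0$ is the continuation of the solution of~\eqref{eq:MDE}, and $Q_x=T(I+\alpha^{-1}M(x)T)^{-1}$.

The matrix $H(\theta)$ is the direct sum of two blocks $H^{(1)},H^{(2)}$, one for each feature. They satisfy $H^{(1)}=\frac12H^{(2)}+\frac12M(\theta)^{-1}\prec0$. The signal component of a leading unit eigenvector $V$ lies in the kernel of $H_n(\lambda_1(D_n[T]))$. Hence the first row of $W_*^\top V$ tends to zero in probability.

\end{document}
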